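\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\typ}{typ}
\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\tp}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}

\title{A three-point criterion for equational domains}
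\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40, 08A30, 08B10, 08C15, 68Q17}
\keywords{universal algebraic geometry, equational domain, equationally
additive clone, tame congruence theory}

\begin{document}

\begin{abstract}
An algebra is an \emph{equational domain} if its algebraic sets are closed
under binary unions. We characterize the equational domains among all finite
algebras, both for term equations and for polynomial equations. A finite
algebra~$\ab{A}$ is an equational domain if and only if every homomorphism
from a subalgebra of~$\ab{A}^3$ to~$\ab{A}$ factors through a projection; we
also give an equivalent structural description in terms of tame congruence
theory. The criterion holds for every algebra that generates a locally finite
or a congruence modular variety, and it fails in a congruence $4$-permutable
variety. Recognizing finite equational domains is $\mathsf{P}$-complete.
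\end{abstract}
\maketitle

\section{Introduction}

Over a field, a product of polynomials vanishes exactly where one of its
factors does, and so finite unions of algebraic sets are algebraic. For
solution sets of systems of equations over a general algebra, this may fail.
Daniyarova, Myasnikov and Remeslennikov~\cite{DMR} call an algebra an
\emph{equational domain} if it does not fail, and Pinus~\cite{Pin} then calls
its clone of term operations \emph{equationally additive}. Unless we say
otherwise, equations are term equations. Polynomial equations over~$\ab{A}$
are term equations over the expansion~$\ab{A}^+$ of~$\ab{A}$ by all constants.

Aichinger, Behrisch and Rossi~\cite[Theorem~4.8]{ABR} settled the case of
polynomial equations over an algebra~$\ab{A}$ with a Mal'cev polynomial:
$\ab{A}^+$ is an equational domain if and only if any two non-zero congruences
have a non-zero commutator, and also if and only if all three-element subsets
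of~$A^4$ are algebraic. For finite algebras with a Taylor polynomial they
obtained a necessary condition~\cite[Corollary~3.10]{ABR}. For term equations
they treated two-element algebras, E-minimal algebras, and three-element
algebras with a cyclic automorphism~\cite[Theorems~6.5, 6.11 and~7.6]{ABR},
and they left the general description open. Equational domains among groups
have recently been studied further in~\cite{AS}.

In the present paper we describe all finite equational domains, with no
assumption on their operations. By~\cite[Theorem~2.5]{DMR}, $\ab{A}$ is an
equational domain exactly when the set~$\Delta_A$ of all quadruples with
$x_1=x_2$ or $x_3=x_4$ is algebraic. We show that it is enough to look at three
points of~$\Delta_A$ at a time: if~$\ab{A}$ generates a locally finite or a
congruence modular variety, then~$\ab{A}$ is an equational domain as soon as the
algebraic closure of any three points of~$\Delta_A$ stays inside~$\Delta_A$.
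Equivalently, every homomorphism from a subalgebra of~$\ab{A}^3$ to~$\ab{A}$
factors through a projection. For finite~$\ab{A}$, this happens if and only if
every non-trivial subalgebra~$\ab{B}$ is subdirectly irreducible with a
monolith~$\mu$ of type~$\tp{3}$ or~$\tp{4}$, and every subuniverse
$R\leq\ab{B}\times\ab{A}$ that projects onto~$B$ and links two distinct elements
of~$B$ also links two distinct $\mu$-related elements
(Theorem~\ref{thm:main}).

For polynomial equations the result becomes simpler. For every finite
algebra~$\ab{A}$ with at least two elements, $\ab{A}^+$ is an equational domain
if and only if all three-element subsets of~$A^2$ are algebraic, and this is
equivalent to subdirect irreducibility together with a pointwise failure of the
term condition at the monolith (Theorem~\ref{thm:poly}). Thus the criterion by
three-element sets from~\cite{ABR} needs no Mal'cev operation when the algebra
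is finite.

These results are sharp in several respects. The number three cannot be
lowered (Remark~\ref{rem:three}). The condition on~$R$ cannot be omitted, even
for three-element algebras (Examples~\ref{ex:one} and~\ref{ex:two}). For
infinite algebras the criterion holds in all $3$-permutable varieties, since
these are congruence modular, but it fails for a locally finite algebra in a
$4$-permutable variety (Theorem~\ref{thm:infinite}). Finally, the direct way to
decide whether~$\Delta_A$ is algebraic is to list the quaternary term
operations, of which there can be exponentially many. Our criterion gives a
polynomial time algorithm, and the problem turns out to be
$\mathsf{P}$-complete (Theorem~\ref{thm:complexity}).

Equations defining~$\Delta_A$ have also been studied in the theory of
quasivarieties, where they give \emph{equationally definable principal meets}
and are tied to relative congruence distributivity; see Czelakowski and
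Dziobiak~\cite{CD}. Kearnes~\cite{Kea90} described the relatively congruence
distributive subquasivarieties of a modular variety by means of the commutator.
In view of these two papers, the commutator condition~(e) of
Theorem~\ref{thm:main} should be regarded as known in substance; we include the
short proof. In~\cite{KeaEDPM}, Kearnes gives natural examples of quasivarieties
with equationally definable principal meets, starting from the case of
order-primal algebras. Corollary~\ref{cor:tails}, the easy special case of our
description, is in the spirit of those examples, and we claim no priority for
it. To our knowledge, the three-point criterion beyond the case treated
in~\cite{ABR}, the description of arbitrary finite equational domains, and the
complexity result are new.

\section{Notation and Preliminaries}

For an algebra~$\ab{A}$, we write $\Clo_n\ab{A}$ and $\Pol_n\ab{A}$ for its
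$n$-ary term and polynomial operations, $\V(\ab{A})$ for the variety it
generates, and~$0_A$ for its least congruence. The congruence generated by a
pair $(a,b)$ is $\Cg(a,b)$. An algebra is \emph{non-trivial} if it has at least
two elements. It is \emph{finitely subdirectly irreducible} if any two non-zero
congruences have a non-zero intersection, and \emph{prime} if any two non-zero
congruences have a non-zero commutator.

A subset of~$A^n$ is \emph{algebraic} if it is the solution set of a system of
equations $p\approx q$ with $p,q\in\Clo_n\ab{A}$. For $X\subseteq A^n$, let
$\cl(X)$ be the least algebraic set containing~$X$. Thus $P\notin\cl(X)$ if and
only if there are $p,q\in\Clo_n\ab{A}$ that agree on~$X$ and differ at~$P$. We put
\[
\Delta_A:=\{(x_1,x_2,x_3,x_4)\in A^4\mid x_1=x_2\text{ or }x_3=x_4\}.
\]

\begin{lemma}[{\cite[Theorem~2.5]{DMR}, cf.~\cite[Theorem~3.4]{ABR}}]
\label{lem:delta}
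An algebra~$\ab{A}$ is an equational domain if and only if
$\cl(\Delta_A)=\Delta_A$.
\end{lemma}

A map~$\varphi$ defined on a set $C\subseteq A^k$ \emph{factors through the
$i$-th projection} if $\varphi(x)=\varphi(y)$ for all $x,y\in C$ with $x_i=y_i$.
For a subalgebra~$\ab{B}$ of~$\ab{A}$ and a subuniverse~$R$ of
$\ab{B}\times\ab{A}$, we set
\[
T_R:=\{(x,y)\in B^2\mid \exists u\in A\colon (x,u)\in R\text{ and }(y,u)\in R\}.
\]
If~$R$ projects onto~$B$, then~$T_R$ is a reflexive and symmetric subuniverse
of~$\ab{B}^2$.

We use tame congruence theory as presented in~\cite{HM}. Let~$\ab{C}$ be a
finite algebra, let $\delta\prec\theta$ be a covering pair in $\Con\ab{C}$, and
let~$U$ be a $\langle\delta,\theta\rangle$-minimal set. A \emph{trace} in~$U$ is
a class of~$\theta|_U$ that is not a class of~$\delta|_U$. For $N\subseteq C$,
the algebra~$\ab{C}|_N$ has as its operations the restrictions of all
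polynomials of~$\ab{C}$ that preserve~$N$. We need the following facts.

\begin{lemma}[{\cite[Theorems~2.8 and~2.11, Corollary~4.11, Lemma~4.17,
Corollaries~5.2 and~5.3]{HM}}]\label{lem:tct}
Let $\ab{C}$, $\delta$, $\theta$ and~$U$ be as above.
\begin{enumerate}[\upshape(a)]
\item\label{tct:sep} For every $(x,y)\in\theta\setminus\delta$ there is
$h\in\Pol_1\ab{C}$ with $h(C)\subseteq U$ and $(h(x),h(y))\notin\delta$.
\item\label{tct:iso} For any two traces $N,N'$ in~$U$, some unary polynomial
maps~$N'$ bijectively onto~$N$.
\item\label{tct:125} Let $\delta=0_C$ and let~$N$ be a trace. If the type
$\typ(\delta,\theta)$ is~$\tp{1}$, $\tp{2}$ or~$\tp{5}$, then~$\ab{C}|_N$ is
polynomially equivalent to a unary algebra, a vector space, or a two-element
semilattice, respectively.
\item\label{tct:34} If $\typ(\delta,\theta)\in\{\tp{3},\tp{4}\}$, then~$U$
contains exactly one trace, and this trace is a two-element set $\{0,1\}$. There
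are $\wedge,\vee\in\Pol_2\ab{C}$ that preserve~$U$, restrict to the lattice
operations of the chain $0<1$, and satisfy $x\wedge1=x$ for all $x\in U$.
\item\label{tct:quot} The type of $\langle\delta,\theta\rangle$ in~$\ab{C}$
equals the type of $\langle\delta/\delta,\theta/\delta\rangle$
in~$\ab{C}/\delta$.
\end{enumerate}
\end{lemma}

The \emph{type} of an atom~$\mu$ of $\Con\ab{C}$ is $\typ(0_C,\mu)$. In every
algebra the commutator is monotone and satisfies
$[\alpha,\beta]\subseteq\alpha\cap\beta$. In the modular case we use two further
facts.

\begin{lemma}[{\cite[Propositions~4.4 and~5.7, Theorem~5.5]{FM}}]\label{lem:cm}
Let~$\ab{C}$ lie in a congruence modular variety and let
$\alpha,\beta,\theta\in\Con\ab{C}$.
\begin{enumerate}[\upshape(a)]
\item\label{cm:hom} In~$\ab{C}/\theta$ we have
$[(\alpha\vee\theta)/\theta,(\beta\vee\theta)/\theta]
=([\alpha,\beta]\vee\theta)/\theta$.
\item\label{cm:aff} If $[\alpha,\alpha]=0_C$, then there is $m\in\Clo_3\ab{C}$
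such that $m(x,y,y)=x=m(y,y,x)$ for all $(x,y)\in\alpha$, and
\[
r(m(x_1,y_1,z_1),m(x_2,y_2,z_2))=m(r(x_1,x_2),r(y_1,y_2),r(z_1,z_2))
\]
whenever $r\in\Pol_2\ab{C}$ and $x_i\mathrel{\alpha}y_i\mathrel{\alpha}z_i$ for
$i=1,2$.
\end{enumerate}
\end{lemma}

\section{Algebraic consequences of the three-point property}

\begin{definition}
An algebra~$\ab{A}$ has the \emph{three-point property} if for all
$Q_1,Q_2,Q_3\in\Delta_A$, not necessarily distinct, we have
$\cl(\{Q_1,Q_2,Q_3\})\subseteq\Delta_A$.
\end{definition}

We first relate this property to homomorphisms.

\begin{lemma}\label{lem:hom}
Let~$\ab{A}$ be an algebra.
\begin{enumerate}[\upshape(a)]
\item\label{hom:a} If~$\ab{A}$ is an equational domain and $k\geq1$, then every
homomorphism from a subalgebra of~$\ab{A}^k$ to~$\ab{A}$ factors through a
projection.
\item\label{hom:b} If every homomorphism from a subalgebra of~$\ab{A}^3$
to~$\ab{A}$ factors through a projection, then~$\ab{A}$ has the three-point
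property.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{hom:a} Suppose that $\ab{C}\leq\ab{A}^k$ and that
$\varphi\colon\ab{C}\to\ab{A}$ factors through no projection. For each $i\leq k$
choose $x^i,y^i\in C$ that agree in coordinate~$i$ and have different images,
and let $c:=(x^1,y^1,\dots,x^k,y^k)$. The set
\[
D:=\{z\in A^{2k}\mid z_{2i-1}=z_{2i}\text{ for some }i\leq k\}
\]
is a union of~$k$ algebraic sets, so it is algebraic. For each $j\leq k$, the
$j$-th coordinates of the entries of~$c$ form a point of~$D$. Hence every
equation that holds on~$D$ is satisfied by~$c$ in~$\ab{C}$, and therefore by
$\varphi(c)$ in~$\ab{A}$. This gives $\varphi(c)\in D$, contrary to the choice
of~$c$.

\eqref{hom:b} Let $Q_1,Q_2,Q_3\in\Delta_A$ and $P\in\cl(\{Q_1,Q_2,Q_3\})$. Then
\[
(p(Q_1),p(Q_2),p(Q_3))\mapsto p(P)\qquad(p\in\Clo_4\ab{A})
\]
is a well-defined homomorphism from a subalgebra of~$\ab{A}^3$ to~$\ab{A}$. If it
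factors through the $j$-th projection, then every equation satisfied by~$Q_j$
is satisfied by~$P$. One of $x_1\approx x_2$ and $x_3\approx x_4$ is such an
equation, so $P\in\Delta_A$.
\end{proof}

The following configuration is the one used in~\cite[Proposition~4.6]{ABR}.
Let~$\ab{B}$ be an algebra and let $a\neq b$ and $c\neq d$ in~$B$. We say that
$(a,b,c,d)$ has a \emph{free corner} if there are $p,q\in\Pol_2\ab{B}$ that agree
at $(a,d)$, $(b,c)$ and $(b,d)$, and differ at $(a,c)$. Comparing the values at
$(a,c)$ with those at $(b,c)$ and at $(a,d)$, we then obtain
\begin{equation}\label{eq:corner}
(p(a,c),q(a,c))\in\bigl(\Cg(a,b)\cap\Cg(c,d)\bigr)\setminus0_B.
\end{equation}

\begin{lemma}\label{lem:corner}
Let~$\mu$ be a non-zero congruence of~$\ab{B}$, and assume that $(a,b,a,b)$ has a
free corner for all $(a,b)\in\mu\setminus0_B$.
\begin{enumerate}[\upshape(a)]
\item\label{corner:fin} If~$\ab{B}$ is finite and~$\mu$ is an atom, then~$\mu$
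has type~$\tp{3}$ or~$\tp{4}$.
\item\label{corner:cm} If~$\ab{B}$ lies in a congruence modular variety, then
$[\mu,\mu]\neq0_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{corner:fin} Suppose that the type is $\tp{1}$, $\tp{2}$ or~$\tp{5}$.
Let~$N$ be a trace in a $\langle0_B,\mu\rangle$-minimal set~$U$, and choose
distinct $a,b\in N$. In type~$\tp{5}$, let~$a$ be the absorbing element of the
semilattice $(N;\wedge)$. Let $p,q$ witness that $(a,b,a,b)$ has a free corner.
By~\eqref{eq:corner} and Lemma~\ref{lem:tct}\eqref{tct:sep}, there is
$h\in\Pol_1\ab{B}$ with $h(B)\subseteq U$ and $hp(a,a)\neq hq(a,a)$. Both~$hp$
and~$hq$ map~$N^2$ into the $\mu|_U$-class~$N'$ of $hp(b,b)=hq(b,b)$. This class
has at least two elements, so it is a trace. We compose with a polynomial that
maps~$N'$ bijectively onto~$N$, and obtain two binary polynomials of~$\ab{B}|_N$
that agree at $(a,b)$, $(b,a)$ and $(b,b)$, and differ at $(a,a)$.

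However, by Lemma~\ref{lem:tct}\eqref{tct:125}, the first three values of a
binary polynomial~$r$ of~$\ab{B}|_N$ determine the fourth. In type~$\tp{1}$,
$r$ depends on at most one argument, so $r(a,a)=r(a,b)$ if $r(b,a)=r(b,b)$, and
$r(a,a)=r(b,a)$ otherwise. In type~$\tp{2}$ we have
$r(a,a)=r(a,b)-r(b,b)+r(b,a)$. In type~$\tp{5}$ we have
$r(a,a)=r(a,b)\wedge r(b,a)$. This is a contradiction.

\eqref{corner:cm} Suppose that $[\mu,\mu]=0_B$, and let
$(a,b)\in\mu\setminus0_B$. By Lemma~\ref{lem:cm}\eqref{cm:aff}, every
$r\in\Pol_2\ab{B}$ satisfies
\[
r(a,a)=r(m(a,b,b),m(b,b,a))=m(r(a,b),r(b,b),r(b,a)).
\]
Hence $(a,b,a,b)$ has no free corner.
\end{proof}

Part~\eqref{nec:fsi} of the next proposition is proved for equational domains
in~\cite[Proposition~3.8]{ABR}. Part~\eqref{nec:R} extends that argument from
congruences to the relations~$T_R$.

\begin{proposition}\label{prop:nec}
Let~$\ab{A}$ have the three-point property, and let $\ab{B}\leq\ab{A}$.
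\begin{enumerate}[\upshape(a)]
\item\label{nec:corner} For all $a\neq b$ in~$B$, the quadruple $(a,b,a,b)$ has a
free corner in~$\ab{B}$.
\item\label{nec:R} If $R\leq\ab{B}\times\ab{A}$ projects onto~$B$ and
$T_R\neq0_B$, then $T_R\cap\beta\neq0_B$ for every non-zero
$\beta\in\Con\ab{B}$.
\item\label{nec:fsi} $\ab{B}$ is finitely subdirectly irreducible.
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{nec:corner} There are $p,q\in\Clo_4\ab{A}$ that agree at $(a,b,b,b)$,
$(b,b,a,b)$ and $(b,b,b,b)$, and differ at $(a,b,a,b)$. The polynomials
$p(x,b,y,b)$ and $q(x,b,y,b)$ of~$\ab{B}$ are the required witnesses.

\eqref{nec:R} Choose $(a,u),(b,u)\in R$ with $a\neq b$, and
$(c,d)\in\beta\setminus0_B$. Since~$R$ projects onto~$B$, there are $v,w\in A$
with $(c,v),(d,w)\in R$. Let
\[
P:=(a,b,c,d),\qquad Q:=(u,u,v,w),\qquad Q':=(a,b,c,c).
\]
As $Q,Q'\in\Delta_A$ and $P\notin\Delta_A$, there are $p,q\in\Clo_4\ab{A}$ that
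agree at~$Q$ and~$Q'$ and differ at~$P$. The pairs $(p(P),p(Q))$ and
$(q(P),q(Q))$ lie in~$R$, so $(p(P),q(P))\in T_R$. Moreover,
$p(P)\mathrel{\beta}p(Q')=q(Q')\mathrel{\beta}q(P)$.

\eqref{nec:fsi} Apply~\eqref{nec:R} to a non-zero congruence~$R$ of~$\ab{B}$, for
which $T_R=R$.
\end{proof}

\section{Characterization of equational domains in locally finite and in
congruence modular varieties}

In this section we pass from conditions on few points to equations that hold on
all of~$\Delta_A$. We regard $F:=\Clo_4\ab{A}$ as a subalgebra~$\ab{F}$
of~$\ab{A}^{A^4}$. It is the free algebra of $\V(\ab{A})$ generated by the
projections $x_1,\dots,x_4$. For $P\in A^4$, let~$\theta_P$ be the kernel of the
evaluation map $p\mapsto p(P)$. Then $\ab{F}/\theta_P$ is isomorphic to the
subalgebra of~$\ab{A}$ generated by the entries of~$P$.

We start with a standard consequence of the structure of minimal sets. It is
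important that no assumption is made on the other prime quotients of the
algebra.

\begin{lemma}\label{lem:pair}
Let~$\ab{C}$ be finite, and let $\delta\prec\theta$ in $\Con\ab{C}$ have
type~$\tp{3}$ or~$\tp{4}$. Then there is $(p,q)\in\theta\setminus\delta$ such that
$(p,q)\in\Cg(x,y)$ for all $(x,y)\in\theta\setminus\delta$.
\end{lemma}
\begin{proof}
Let~$U$ be a $\langle\delta,\theta\rangle$-minimal set, and let $\{p,q\}$ be its
unique trace (Lemma~\ref{lem:tct}\eqref{tct:34}). Given
$(x,y)\in\theta\setminus\delta$, choose~$h$ as in
Lemma~\ref{lem:tct}\eqref{tct:sep}. Then $h(x)$ and $h(y)$ lie in~$U$ and are
related by~$\theta$ but not by~$\delta$. Hence $\{h(x),h(y)\}=\{p,q\}$.
\end{proof}

Applied to~$\ab{F}$, this lemma produces a single equation that separates a
given point from the whole of~$\Delta_A$.

\begin{proposition}\label{prop:suff}
Let $\V(\ab{A})$ be locally finite, let $P=(a,b,c,d)\in A^4\setminus\Delta_A$, and
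let~$\ab{B}$ be the subalgebra generated by $\{a,b,c,d\}$. Assume that~$\mu$ is an
atom of $\Con\ab{B}$ of type~$\tp{3}$ or~$\tp{4}$, and that $T_R\cap\mu\neq0_B$
for every $R\leq\ab{B}\times\ab{A}$ that projects onto~$B$ and has
$T_R\neq0_B$. Then $P\notin\cl(\Delta_A)$.
\end{proposition}
\begin{proof}
The algebra~$\ab{F}$ is finite. Let
\[
\theta^*:=\{(r,s)\in F^2\mid (r(P),s(P))\in\mu\}.
\]
Then $\theta_P\prec\theta^*$ in $\Con\ab{F}$, and this quotient has
type~$\tp{3}$ or~$\tp{4}$ by Lemma~\ref{lem:tct}\eqref{tct:quot}. Let
$(p,q)\in\theta^*\setminus\theta_P$ be the pair given by Lemma~\ref{lem:pair}.
Then $p(P)\neq q(P)$. We show that~$p$ and~$q$ agree on~$\Delta_A$.

Let $Q=(u_1,u_2,u_3,u_4)\in\Delta_A$. The set
\[
R:=\{(r(P),r(Q))\mid r\in F\}
\]
is a subuniverse of $\ab{B}\times\ab{A}$ that projects onto~$B$. If $u_1=u_2$, then
$(a,b)\in T_R$, and if $u_3=u_4$, then $(c,d)\in T_R$. In both cases
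$T_R\neq0_B$, and so $T_R\cap\mu\neq0_B$. This means that there are $r,s\in F$
with
\[
r(Q)=s(Q)\qquad\text{and}\qquad(r(P),s(P))\in\mu\setminus0_B.
\]
In other words, $(r,s)$ lies in~$\theta_Q$ and in $\theta^*\setminus\theta_P$. By the
choice of $(p,q)$ we obtain $(p,q)\in\Cg(r,s)\subseteq\theta_Q$, that is,
$p(Q)=q(Q)$.
\end{proof}

In modular varieties the commutator plays the role of Lemma~\ref{lem:pair}.

\begin{proposition}[cf.~\cite{CD,Kea90}]\label{prop:suffcm}
Let $\V(\ab{A})$ be congruence modular, and let $P\in A^4\setminus\Delta_A$. If the
entries of~$P$ generate a prime subalgebra, then $P\notin\cl(\Delta_A)$.
\end{proposition}
\begin{proof}
Let $\alpha:=\Cg(x_1,x_2)$ and $\beta:=\Cg(x_3,x_4)$ in~$\ab{F}$. Neither of them
lies below~$\theta_P$. Since $\ab{F}/\theta_P$ is prime,
Lemma~\ref{lem:cm}\eqref{cm:hom} yields a pair
$(p,q)\in[\alpha,\beta]\setminus\theta_P$. For every $Q\in\Delta_A$, the
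congruence~$\theta_Q$ contains~$\alpha$ or~$\beta$, and hence it contains
$[\alpha,\beta]$. Thus~$p$ and~$q$ agree on~$\Delta_A$ and differ at~$P$.
\end{proof}

\begin{theorem}\label{thm:main}
Let~$\ab{A}$ be an algebra such that $\V(\ab{A})$ is locally finite or congruence
modular; for instance, $\ab{A}$ may be any finite algebra. Then the following are
equivalent.
\begin{enumerate}[\upshape(a)]
\item\label{main:dom} $\ab{A}$ is an equational domain.
\item\label{main:hom} Every homomorphism from a subalgebra of~$\ab{A}^3$
to~$\ab{A}$ factors through a projection.
\item\label{main:three} $\ab{A}$ has the three-point property.
\end{enumerate}
If $\V(\ab{A})$ is locally finite, they are also equivalent to:
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{3}
\item\label{main:tct} Every finite non-trivial subalgebra~$\ab{B}$ of~$\ab{A}$ is
subdirectly irreducible, its monolith~$\mu$ has type~$\tp{3}$ or~$\tp{4}$, and
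every $R\leq\ab{B}\times\ab{A}$ that projects onto~$B$ satisfies $T_R=0_B$ or
$T_R\cap\mu\neq0_B$.
\end{enumerate}
If $\V(\ab{A})$ is congruence modular, they are also equivalent to:
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{4}
\item\label{main:prime} Every non-trivial subalgebra of~$\ab{A}$ is prime.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hom}, \eqref{main:dom} implies~\eqref{main:hom},
and~\eqref{main:hom} implies~\eqref{main:three}.

Let $\V(\ab{A})$ be locally finite. Assume~\eqref{main:three}, and let~$\ab{B}$ be a
finite non-trivial subalgebra. By Proposition~\ref{prop:nec}\eqref{nec:fsi} it is
subdirectly irreducible. Its monolith has type~$\tp{3}$ or~$\tp{4}$ by
Proposition~\ref{prop:nec}\eqref{nec:corner} and
Lemma~\ref{lem:corner}\eqref{corner:fin}, and the condition on~$R$ holds by
Proposition~\ref{prop:nec}\eqref{nec:R}. This proves~\eqref{main:tct}. The
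entries of a point outside~$\Delta_A$ generate a finite non-trivial subalgebra,
so~\eqref{main:tct} implies~\eqref{main:dom} by Proposition~\ref{prop:suff} and
Lemma~\ref{lem:delta}.

Now let $\V(\ab{A})$ be congruence modular. Assume~\eqref{main:three}, and let
$\alpha,\beta$ be non-zero congruences of a subalgebra~$\ab{B}$. Then
$\mu:=\alpha\cap\beta$ is non-zero by Proposition~\ref{prop:nec}\eqref{nec:fsi}.
Proposition~\ref{prop:nec}\eqref{nec:corner} and
Lemma~\ref{lem:corner}\eqref{corner:cm} give
$[\alpha,\beta]\supseteq[\mu,\mu]\neq0_B$. This proves~\eqref{main:prime}, which
implies~\eqref{main:dom} by Proposition~\ref{prop:suffcm} and
Lemma~\ref{lem:delta}.
\end{proof}

\begin{remark}\label{rem:three}
Condition~\eqref{main:hom} says that a clone on a finite set is equationally
additive if and only if it preserves none of the quaternary relations that are
graphs of partial ternary operations factoring through no projection. On the
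two-element set, a criterion of this kind, with total operations of arbitrary
arity, is part of~\cite[Theorem~6.5]{ABR}.

The exponent~$3$ cannot be lowered. Let $\ab{A}=(\mathbb{Z}_2;+,0,1)$. The only
subalgebras of~$\ab{A}^2$ are the diagonal and~$\ab{A}^2$, and every homomorphism
from one of them to~$\ab{A}$ is the restriction of a projection. But $x+y+z$ is a
homomorphism $\ab{A}^3\to\ab{A}$, so~$\ab{A}$ is not an equational domain.
\end{remark}

The condition on~$R$ matters only when minimal sets are larger than their
traces.

\begin{corollary}\label{cor:tails}
Let~$\ab{A}$ be finite. Assume that every non-trivial subalgebra~$\ab{B}$ is
subdirectly irreducible with a monolith~$\mu$ of type~$\tp{3}$ or~$\tp{4}$, and
that~$\ab{B}$ is simple or has a two-element $\langle0_B,\mu\rangle$-minimal set.
Then~$\ab{A}$ is an equational domain.
\end{corollary}
\begin{proof}
We verify Theorem~\ref{thm:main}\eqref{main:tct}. Let $R\leq\ab{B}\times\ab{A}$
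project onto~$B$, and let $(a,b)\in T_R\setminus0_B$. If~$\ab{B}$ is simple, then
$(a,b)\in\mu$. Otherwise let~$U$ be a two-element minimal set; then
$U^2\subseteq\mu$. The intersection of the kernels of all $h\in\Pol_1\ab{B}$ with
$h(B)\subseteq U$ is a congruence. By Lemma~\ref{lem:tct}\eqref{tct:sep} it does
not contain~$\mu$, so it is~$0_B$. Hence $h(a)\neq h(b)$ for one such~$h$, and
$(h(a),h(b))\in T_R\cap\mu$.
\end{proof}

\section{Characterization of equationally additive constantive clones}

We now specialize to polynomial equations. The algebras~$\ab{A}$ and~$\ab{A}^+$
have the same congruences, commutators and types, and~$\ab{A}^+$ has no proper
subalgebras. If~$\ab{A}$ has a Mal'cev polynomial, then $\V(\ab{A}^+)$ is
congruence modular. The next theorem therefore contains the equivalence of
conditions~(a)--(e) in~\cite[Theorem~4.8]{ABR}.

\begin{theorem}\label{thm:poly}
Let~$\ab{A}$ be a non-trivial algebra such that~$A$ is finite or $\V(\ab{A}^+)$ is
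congruence modular. Then the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item\label{poly:add} $\Pol\ab{A}$ is equationally additive.
\item\label{poly:fin} For every $n\geq1$, all finite subsets of~$A^n$ are algebraic
over~$\ab{A}^+$.
\item\label{poly:three} All three-element subsets of~$A^2$ are algebraic
over~$\ab{A}^+$.
\end{enumerate}
If $\V(\ab{A}^+)$ is congruence modular, they are also equivalent to:
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{3}
\item\label{poly:prime} $\ab{A}$ is prime.
\end{enumerate}
If~$A$ is finite, they are also equivalent to each of the following.
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{4}
\item\label{poly:unary} $\ab{A}$ is subdirectly irreducible, its monolith~$\mu$ has
type~$\tp{3}$ or~$\tp{4}$, and for all $a\neq b$ in~$A$ there are
$f,g\in\Pol_1\ab{A}$ with $f(a)=g(a)$ and $(f(b),g(b))\in\mu\setminus0_A$.
\item\label{poly:tc} $\ab{A}$ is subdirectly irreducible with monolith~$\mu$, and
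for all $a\neq b$ in~$A$ and all $(c,d)\in\mu\setminus0_A$ there is
$r\in\Pol_2\ab{A}$ with
\[
r(a,c)=r(a,d)\qquad\text{and}\qquad r(b,c)\neq r(b,d).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Singletons and the empty set are algebraic over~$\ab{A}^+$.
Hence~\eqref{poly:add} implies~\eqref{poly:fin}, which
implies~\eqref{poly:three}. If~\eqref{poly:three} holds, then every quadruple
outside~$\Delta_A$ has a free corner, and so~$\ab{A}$ is finitely subdirectly
irreducible by~\eqref{eq:corner}.

In the modular case, Lemma~\ref{lem:corner}\eqref{corner:cm}, applied
in~$\ab{A}^+$ to the intersection of two non-zero congruences, now shows
that~\eqref{poly:three} implies~\eqref{poly:prime}. By Theorem~\ref{thm:main}
for~$\ab{A}^+$, \eqref{poly:prime} implies~\eqref{poly:add}. For the rest of the
proof let~$A$ be finite.

\eqref{poly:three}$\Rightarrow$\eqref{poly:unary}: We know that~$\ab{A}$ is
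subdirectly irreducible, and Lemma~\ref{lem:corner}\eqref{corner:fin} gives the
type of its monolith. Let $a\neq b$, choose $(c,d)\in\mu\setminus0_A$, and let
$p,q$ witness that $(b,a,c,d)$ has a free corner. Put $f(x):=p(x,c)$ and
$g(x):=q(x,c)$. Then $f(a)=g(a)$, and $(f(b),g(b))\in\mu\setminus0_A$
by~\eqref{eq:corner}.

\eqref{poly:unary}$\Rightarrow$\eqref{poly:add}: We verify
Theorem~\ref{thm:main}\eqref{main:tct} for~$\ab{A}^+$. Let
$R\leq\ab{A}^+\times\ab{A}^+$ with $T_R\neq0_A$. Some $a\in A$ is the second
component of two different pairs in~$R$, so $(b,a)\in R$ for some $b\neq a$.
Take $f,g$ as in~\eqref{poly:unary}. These are term operations of~$\ab{A}^+$, so
$(f(b),f(a))$ and $(g(b),g(a))$ lie in~$R$. Hence $(f(b),g(b))$ is a pair of
distinct elements in $T_R\cap\mu$.

\eqref{poly:unary}$\Rightarrow$\eqref{poly:tc}: Let~$U$ be a
$\langle0_A,\mu\rangle$-minimal set, and let $0,1,\wedge,\vee$ be as in
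Lemma~\ref{lem:tct}\eqref{tct:34}. Let $a\neq b$ and $(c,d)\in\mu\setminus0_A$, and
take $f,g$ as in~\eqref{poly:unary}. After composing with a polynomial from
Lemma~\ref{lem:tct}\eqref{tct:sep}, and exchanging~$f$ and~$g$ if necessary, we
may assume that both map into~$U$ and that $f(b)=0$ and $g(b)=1$. In the same way
we find $h\in\Pol_1\ab{A}$ with $\{h(c),h(d)\}=\{0,1\}$. Let
\[
r(x,y):=f(x)\vee(g(x)\wedge h(y)).
\]
Then $r(b,c)=h(c)\neq h(d)=r(b,d)$. With $s:=f(a)=g(a)$ we have
$r(a,y)=s\vee(s\wedge h(y))$. If $s\in\{0,1\}$, then $r(a,c)=s=r(a,d)$ by
absorption. Otherwise the $\mu|_U$-class of~$s$ is $\{s\}$. Since $s\wedge0$ is
$\mu$-related to $s\wedge1=s$, we get $s\wedge0=s\wedge1$, and again
$r(a,c)=r(a,d)$.

\eqref{poly:tc}$\Rightarrow$\eqref{poly:unary}: The polynomials $f(x):=r(x,c)$ and
$g(x):=r(x,d)$ have the required properties. To find the type, let
$(a,b)\in\mu\setminus0_A$. By~\eqref{poly:tc} there is $r\in\Pol_2\ab{A}$ with
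$r(b,a)=r(b,b)$ and $r(a,a)\neq r(a,b)$. Then $r(x,y)$ and $r(x,b)$ witness that
$(a,b,a,b)$ has a free corner, and Lemma~\ref{lem:corner}\eqref{corner:fin}
applies.
\end{proof}

\section{Limits of the characterization}

All examples in this section come from one construction. It adjoins an absorbing
element to the discriminator, as in a P{\l}onka sum~\cite{Plo}, and then adds an
operation that detects this element, in the manner of the external operations of
Polin's algebras~\cite{Pol}. For a non-empty set~$X$ and an element
$\infty\notin X$, we define two ternary operations on
$X_\infty:=X\cup\{\infty\}$ by
\begin{align*}
t(x,y,z)&:=\begin{cases}
\infty&\text{if }\infty\in\{x,y,z\},\\
z&\text{if }x,y,z\in X\text{ and }x=y,\\
x&\text{if }x,y,z\in X\text{ and }x\neq y,
\end{cases}\\
e(x,y,z)&:=\begin{cases}
\infty&\text{if exactly one of }x,y\text{ equals }\infty,\\
z&\text{otherwise.}
\end{cases}
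\end{align*}
Every subset of~$X_\infty$ is closed under~$t$ and~$e$.

\begin{lemma}\label{lem:constr}
Let $X$, $t$ and~$e$ be as above.
\begin{enumerate}[\upshape(a)]
\item\label{constr:dom} The algebra $(X;t)$ and the algebra
$(X_\infty;t,e,\infty)$, in which~$\infty$ is a constant, are equational domains.
\item\label{constr:hom} The map $\varphi\colon X\times X_\infty\to X_\infty$ with
$\varphi(u,x):=u$ for $x\in X$ and $\varphi(u,\infty):=\infty$ is a homomorphism
with respect to~$t$ and~$e$. If $|X|\geq2$, it factors through neither projection.
\item\label{constr:perm} Every expansion of $(X_\infty;t,e)$ generates a congruence
$4$-permutable variety.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{constr:dom} Let $\ell(x,z):=t(x,x,z)$. This is~$z$ if $x\neq\infty$,
and~$\infty$ otherwise. Consider the equation
\begin{equation}\label{eq:E1}
t(t(x_1,x_2,x_3),t(x_1,x_2,x_4),x_4)\approx\ell(x_1,\ell(x_2,\ell(x_4,x_3))).
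\end{equation}
If some~$x_i$ is~$\infty$, both sides are~$\infty$. On~$X^4$ the right side
is~$x_3$, and the left side is~$x_3$ if $x_1=x_2$ and~$x_4$ otherwise.
So~\eqref{eq:E1} fails exactly on $X^4\setminus\Delta_X$.

Next, let $k(x,y,z):=e(x,\infty,\ell(y,z))$. This is~$z$ if $x=\infty\neq y$,
and~$\infty$ otherwise. Hence $k(x_1,x_2,x_3)\approx k(x_1,x_2,x_4)$ fails exactly
at those points outside~$\Delta_{X_\infty}$ that have $x_1=\infty$. Permuting the
variables gives such an equation for each of the other three coordinates. These
four equations and~\eqref{eq:E1} define~$\Delta_{X_\infty}$. Now
Lemma~\ref{lem:delta} applies to both algebras.

\eqref{constr:hom} Let $o\in\{t,e\}$, $u\in X^3$, $x\in X_\infty^3$, and
$y_i:=\varphi(u_i,x_i)$ for $i=1,2,3$. Whether~$o$ returns~$\infty$ depends only on
which of its arguments are~$\infty$, and $y_i=\infty$ if and only if $x_i=\infty$.
Hence $o(y)=\infty$ if and only if $\varphi(o(u),o(x))=\infty$. If
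$o(y)\neq\infty$, then for $o=t$ we have $y=u$, and for $o=e$ we have
$e(y)=y_3=u_3=e(u)$. In both cases $o(y)=o(u)=\varphi(o(u),o(x))$. The second
assertion is immediate from the definition of~$\varphi$.

\eqref{constr:perm} The identities
\[
e(y,y,x)\approx x,\qquad e(x,y,x)\approx t(x,y,y),\qquad
t(x,x,y)\approx e(x,y,y)
\]
are checked by distinguishing whether none, one or both of $x,y$ equal~$\infty$.
Thus $p_1:=e(y,z,x)$, $p_2:=t(x,y,z)$ and $p_3:=e(x,y,z)$ satisfy
$p_1(x,y,y)\approx x$, $p_i(x,x,y)\approx p_{i+1}(x,y,y)$ for $i=1,2$, and
$p_3(x,x,y)\approx y$. These are the identities of Hagemann and
Mitschke~\cite{HaMi} for $4$-permutability.
\end{proof}

The first example shows that the type of the monolith does not decide
equational additivity of the polynomial clone. In particular, the necessary
condition of~\cite[Corollary~3.10]{ABR} is not sufficient.

\begin{example}\label{ex:one}
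Let $\ab{A}=(\{0,1,\infty\};t)$. The term operation $t(x,t(x,y,z),z)$ is
idempotent and symmetric, hence a Taylor operation. Since $t(y,y,z)=z$ and
$t(\infty,y,z)=\infty$ for $y,z\in\{0,1\}$, the only congruence other than~$0_A$
and~$A^2$ has the classes $\{0,1\}$ and $\{\infty\}$. It has type~$\tp{3}$,
because $t(0,x,1)$ and $t(x,1,y)$ are negation and meet on $\{0,1\}$. A unary
polynomial that maps~$\infty$ into $\{0,1\}$ is constant. Therefore
Theorem~\ref{thm:poly}\eqref{poly:unary} fails for $b=\infty$, and $\Pol\ab{A}$ is
not equationally additive.
\end{example}

In a modular variety, Theorems~\ref{thm:main} and~\ref{thm:poly} show that an
algebra is an equational domain if and only if all its subalgebras have
equationally additive polynomial clones. For finite algebras in general this is
false.

\begin{example}\label{ex:two}
Let $\ab{A}=(\{0,1,\infty\};t,e)$. By Lemma~\ref{lem:constr}\eqref{constr:dom},
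$\Pol\ab{B}$ is equationally additive for every subalgebra~$\ab{B}$, including
$\ab{A}$ itself. By Lemma~\ref{lem:constr}\eqref{constr:hom} and
Lemma~\ref{lem:hom}\eqref{hom:a}, $\ab{A}$ is not an equational domain. Thus the
condition on~$R$ is the only part of Theorem~\ref{thm:main}\eqref{main:tct} that
fails. Corollary~\ref{cor:tails} also shows that the minimal sets of the monolith
of~$\ab{A}$ have more than two elements. So two-element minimal sets are not
necessary for the polynomial clone to be equationally additive.
\end{example}

Finally, neither hypothesis of Theorem~\ref{thm:main} can be weakened in the most
obvious way.

\begin{theorem}\label{thm:infinite}
There is a locally finite algebra in a congruence $4$-permutable variety that
satisfies conditions~\eqref{main:hom} and~\eqref{main:three} of
Theorem~\ref{thm:main} and is not an equational domain.
\end{theorem}
\begin{proof}
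Let $X=\{0,1,2,\dots\}$. For $n\geq1$ define $g_n\colon X_\infty\to X_\infty$ by
$g_n(x):=\infty$ if $x\in\{0,\dots,n\}$, and $g_n(x):=x$ otherwise. Let
$\ab{A}:=(X_\infty;t,e,g_1,g_2,\dots)$. Its variety is $4$-permutable by
Lemma~\ref{lem:constr}\eqref{constr:perm}. The non-empty subuniverses of~$\ab{A}$
are the sets that contain~$\infty$, so~$\ab{A}$ is locally finite. On a finite
subalgebra, $g_n$ is constant with value~$\infty$ for large~$n$. Hence every finite
subalgebra is an equational domain by Lemma~\ref{lem:constr}\eqref{constr:dom}.

Suppose that a homomorphism from a subalgebra of~$\ab{A}^3$ to~$\ab{A}$ factors
through no projection. Six elements witness this. Restricting to the subalgebra
they generate, we obtain such a homomorphism over a finite subalgebra
of~$\ab{A}$, contrary to Lemma~\ref{lem:hom}\eqref{hom:a}. So
condition~\eqref{main:hom} holds, and Lemma~\ref{lem:hom}\eqref{hom:b} gives the
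three-point property.

Now let $p,q$ be quaternary terms that agree on~$\Delta_A$. Choose $n\geq1$ such
that no~$g_i$ with $i>n$ occurs in~$p$ or~$q$, and consider the reduct of~$\ab{A}$
to $t,e,g_1,\dots,g_n$. Both $D:=\{n+1,n+2\}$ and $B:=\{0,1,\infty\}$ are
subuniverses of this reduct. Define $\psi\colon D\times B\to B$ by
$\psi(u,x):=u-(n+1)$ for $x\neq\infty$, and $\psi(u,\infty):=\infty$. By
Lemma~\ref{lem:constr}\eqref{constr:hom}, $\psi$ preserves~$t$ and~$e$. It also
preserves $g_1,\dots,g_n$, since these are constant with value~$\infty$ on~$B$. The
equation $p\approx q$ holds at $(n+1,n+1,n+1,n+2)$ and at $(0,\infty,0,0)$, because
both points lie in~$\Delta_A$. Applying~$\psi$ coordinatewise, we see that it holds
at $(0,\infty,0,1)$. Hence this point lies in $\cl(\Delta_A)\setminus\Delta_A$.
\end{proof}

\section{The complexity of recognizing finite equational domains}

In this section, a finite algebra is given by a list of its elements and the
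tables of its finitely many basic operations. For the classes of algebras whose
term equations are studied in~\cite[Sections~6 and~7]{ABR}, being an equational
domain is equivalent to generating a congruence distributive variety. For
arbitrary finite algebras, the latter property is
$\mathsf{EXPTIME}$-complete~\cite{FV}. The former is much easier to decide.

\begin{theorem}\label{thm:complexity}
The problem of deciding whether a given finite algebra is an equational domain is
$\mathsf{P}$-complete under logarithmic space reductions. Whether its polynomial
clone is equationally additive can also be decided in polynomial time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to test the three-point property. There
are at most $|A|^{16}$ choices of $Q_1,Q_2,Q_3\in\Delta_A$ and
$P\in A^4\setminus\Delta_A$. For each of them we compute
\[
S:=\{(p(Q_1),p(Q_2),p(Q_3),p(P))\mid p\in\Clo_4\ab{A}\}.
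\]
This is the subuniverse of~$\ab{A}^4$ generated by the four tuples that arise from
the projections $p=x_1,\dots,x_4$. The tables of~$\ab{A}^4$ have polynomial size,
so~$S$ can be computed in polynomial time. We have $P\notin\cl(\{Q_1,Q_2,Q_3\})$ if
and only if~$S$ contains two tuples that differ exactly in their last coordinate.
Thus the problem is in~$\mathsf{P}$. For polynomial equations we apply this
algorithm to~$\ab{A}^+$.

For hardness we use the following problem, which is $\mathsf{P}$-complete by Jones
and Laaser~\cite{JL}: given a finite groupoid $(G;\cdot)$, a subset~$Y$ and an
element~$g$, decide whether~$g$ lies in the subuniverse~$H$ generated by~$Y$. We
may assume that $|Y|\geq2$: otherwise add two new elements to~$G$ and to~$Y$, and
let every product involving one of them be the first new element.

Let~$\ab{A}$ be the algebra on~$G_\infty$ with the following operations: $t$
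and~$e$; the multiplication of~$G$, extended so that~$\infty$ is absorbing; a
constant for each element of~$Y$; and the unary operation~$h$ that maps~$g$
to~$\infty$ and fixes all other elements. Its tables can be written down in
logarithmic space.

If $g\in H$, then the constant operation with value $h(g)=\infty$ is a term
operation, and~$\ab{A}$ is an equational domain by
Lemma~\ref{lem:constr}\eqref{constr:dom}. If $g\notin H$, then~$H$ and~$H_\infty$ are
subuniverses of~$\ab{A}$ on which~$h$ is the identity. The map
$\varphi\colon H\times H_\infty\to H_\infty$ of
Lemma~\ref{lem:constr}\eqref{constr:hom} preserves~$t$ and~$e$, and it clearly
preserves the multiplication, the constants and~$h$. It factors through neither
projection, so~$\ab{A}$ is not an equational domain by
Lemma~\ref{lem:hom}\eqref{hom:a}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
E.~Aichinger, M.~Behrisch, and B.~Rossi, \emph{On when the union of two algebraic
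sets is algebraic}, Aequationes Math. (2025), arXiv:2309.00478. Statement numbers
refer to the arXiv version of September 2023.

\bibitem{AS}
O.~Al-Raisi and M.~Shahryari, \emph{On equational $\mathfrak{X}$-domains},
arXiv:2611.31753, 2026.

\bibitem{CD}
J.~Czelakowski and W.~Dziobiak, \emph{Congruence distributive quasivarieties whose
finitely subdirectly irreducible members form a universal class}, Algebra
Universalis \textbf{27} (1990), no.~1, 128--149.

\bibitem{DMR}
\`E.~Yu. Daniyarova, A.~G. Myasnikov, and V.~N. Remeslennikov, \emph{Algebraic
geometry over algebraic structures. IV. Equational domains and codomains}, Algebra
i Logika \textbf{49} (2010), no.~6, 715--756.

\bibitem{FM}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular
varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge University
Press, Cambridge, 1987.

\bibitem{FV}
R.~Freese and M.~Valeriote, \emph{On the complexity of some Maltsev conditions},
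Internat. J. Algebra Comput. \textbf{19} (2009), no.~1, 41--77.

\bibitem{HaMi}
J.~Hagemann and A.~Mitschke, \emph{On $n$-permutable congruences}, Algebra
Universalis \textbf{3} (1973), 8--12.

\bibitem{HM}
D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemporary
Mathematics, vol.~76, American Mathematical Society, Providence, RI, 1988.

\bibitem{JL}
N.~D. Jones and W.~T. Laaser, \emph{Complete problems for deterministic polynomial
time}, Theoret. Comput. Sci. \textbf{3} (1976), 105--117.

\bibitem{Kea90}
K.~A. Kearnes, \emph{Relatively congruence distributive subquasivarieties of a
congruence modular variety}, Bull. Austral. Math. Soc. \textbf{41} (1990), no.~1,
87--96.

\bibitem{KeaEDPM}
K.~A. Kearnes, \emph{Natural examples of quasivarieties with EDPM}, available at
\url{https://spot.colorado.edu/~kearnes/Papers/edpm.pdf}.

\bibitem{Pin}
A.~G. Pinus, \emph{Algebraically equivalent clones}, Algebra i Logika \textbf{55}
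(2016), no.~6, 760--768.

\bibitem{Plo}
J.~P{\l}onka, \emph{On a method of construction of abstract algebras}, Fund. Math.
\textbf{61} (1967), 183--189.

\bibitem{Pol}
S.~V. Polin, \emph{Identities in congruence lattices of universal algebras}, Mat.
Zametki \textbf{22} (1977), 443--451.

\end{thebibliography}
\end{document}
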